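# Nondeterministic counter machines and the digits of algebraic numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** A machine generates a real number if it computes the $n$-th digit of that number from the base-$k$ expansion of $n$. Finite automata and deterministic pushdown automata are known to generate only rational or transcendental numbers. We prove the same for *nondeterministic* counter machines: real-time machines with any number of counters, one-counter automata, Parikh automata and two-way reversal-bounded counter machines. The result follows from a lower bound on nondeterministic communication. For the digits of an irrational algebraic number, about $\sqrt n$ bits are needed to get past the first $n$ symbols of a position. The result persists when the counter machine is driven by a deterministic pushdown automaton, which extends the theorem of Adamczewski, Cassaigne and Le Gonidec. The case of arbitrary nondeterministic pushdown automata remains open.

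**Keywords:** Hartmanis–Stearns problem, transcendence, counter machines, nondeterminism, Subspace Theorem.

## 1 Introduction

This article is about the machines that can compute the digits of an irrational algebraic number. The question goes back to Hartmanis and Stearns [14]. We study it in the setting initiated by Cobham [11], where a machine receives the base-$k$ expansion of an integer $n$ and must produce the $n$-th digit. The expected answer is that simple machines only generate numbers that are rational or transcendental.

This answer was confirmed for finite automata by Adamczewski and Bugeaud [1], and for deterministic pushdown automata by Adamczewski, Cassaigne and Le Gonidec [3]. The proof in [3] finds two inputs that lead to equivalent configurations. They produce long repetitions in the digit sequence, to which the transcendence criterion of [2] applies. As observed in [3], the argument works for any deterministic one-way machine having two such inputs.

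Nondeterministic machines also define sequences: for each digit, the positions where it occurs must form an accepted language. With pushdown automata, this gives the *context-free sequences* [9, 20]. To our knowledge, the transcendence question was open even for nondeterministic automata with one counter. The method of [3] does not adapt. A counter machine has only polynomially many configurations after $n$ steps, but it can reach exponentially many sets of configurations. Section 4 gives such a sequence in which no two inputs are equivalent.

Our first contribution is to settle the question for nondeterministic counter machines (Theorem 9). We replace the equality of two behaviours by a linear relation between several of them. Such a relation exists because the positions of a digit and the positions of the other digits both have short certificates, which forces a certain matrix to have quasi-polynomial rank. The argument gives an explicit lower bound (Theorem 8), and this bound also covers one-way nondeterministic Turing machines working in space $o(\sqrt n)$.

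Our second contribution is to extend the result in two directions. For binary digits, a single machine of bounded ambiguity is enough (Theorem 10). The counter machines may also read the output of a deterministic pushdown automaton (Theorem 12); the pushdown theorem of [3] is the special case with no counters.

The two main tools are classical. Our transcendence criterion is an instance of the method of Corvaja and Zannier for power sums [12, 13], and a related criterion appears in [19]. The rank bound comes from the protocol of Aho, Ullman and Yannakakis [4]. We reprove both in the form we need. We do not settle the problem for all context-free sequences, and Section 4.2 shows where our method stops.

## 2 Primer on digit sequences and the Subspace Theorem

In this section, we fix the notation and prove the transcendence criterion used in the rest of the article.

Fix integers $k,b\ge2$ and let $\Sigma=\{0,\dots,k-1\}$. We write $[w]$ for the integer represented by $w\in\Sigma^*$, most significant digit first, and $\langle n\rangle$ for the base-$k$ expansion of $n\geq1$. Let $P_n$ be the set of words of length $n\ge1$ whose first letter is not $0$, so that $|P_n|\ge2^{n-1}$. All logarithms are in base $2$.

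A *digit sequence* is a sequence $\mathbf a=(a_n)_{n\ge1}$ taking finitely many values, all of them integers. Its *value* and its *fibres* are
$$\xi(\mathbf a)=\sum_{n\ge1}a_nb^{-n},\qquad L_d=\{\langle n\rangle : a_n=d\}.$$

**Definition 1.** A digit sequence is *generated* by a class of machines if each of its fibres is accepted by a machine of the class.

For the nondeterministic models below, this amounts to having one machine with outputs, such that on input $\langle n\rangle$ some run gives an output and all outputs equal $a_n$.

We use the following form of the Subspace Theorem. Here $\|\mathbf x\|$ is the maximum norm, and the $p$-adic absolute values are normalized by $|p|_p=1/p$.

**Theorem 2** (Schlickewei [21]; see also [7]). *Let $t\ge2$ and $\varepsilon>0$, and let $S$ consist of $\infty$ and finitely many primes. For each $v\in S$, let $F_{1,v},\dots,F_{t,v}$ be linearly independent linear forms in $t$ variables, with real algebraic coefficients if $v=\infty$ and rational coefficients otherwise. Then the nonzero $\mathbf x\in\mathbb Z^t$ such that*
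$$\prod_{v\in S}\prod_{i=1}^t|F_{i,v}(\mathbf x)|_v\le\|\mathbf x\|^{-\varepsilon}$$
*lie in finitely many proper subspaces of $\mathbb Q^t$.*

For $u\in P_n$ and $\ell\ge0$, the positions $[uv]$ with $v\in\Sigma^\ell$ form an interval of length $k^\ell$. The *block value* of this interval is
$$B_\ell(u)=\sum_{v\in\Sigma^\ell}a_{[uv]}\,b^{-[v]}.$$

**Proposition 3.** *Let $u_1,\dots,u_s\in P_n$ be distinct, with $s\geq 1$, and let $c_1,\dots,c_s$ be nonzero integers. If $\sum_ic_iB_\ell(u_i)=0$ for infinitely many $\ell$, then $\xi(\mathbf a)$ is rational or transcendental.*

*Proof.* Assume that $\xi=\xi(\mathbf a)$ is algebraic. Let $M=\max_j|a_j|$, let $e_i=[u_i]$ and let $e=\max_ie_i$. The $e_i$ are distinct positive integers. Take $\ell$ as in the statement and put $N=k^\ell$. Splitting the series of $\xi$ at the positions $e_iN$ and $(e_i+1)N$ gives
$$b^{e_iN}\xi=q_i+B_\ell(u_i)+\theta_i,\qquad q_i\in\mathbb Z,\quad|\theta_i|\le2Mb^{-N}.$$
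Multiply by $c_i$ and sum over $i$. The block values cancel, so the integer $q=\sum_ic_iq_i$ satisfies
$$\Big|\xi\sum_ic_ib^{e_iN}-q\Big|\le Cb^{-N},\tag{1}$$
where $C$ does not depend on $\ell$.

Consider the point $\mathbf x=(b^{e_1N},\dots,b^{e_sN},q)$, whose norm is $O(b^{eN})$. Let $S$ consist of $\infty$ and the primes dividing $b$. At $\infty$, take the linearly independent forms
$$X_1,\ \dots,\ X_s,\quad \xi\sum_ic_iX_i-X_{s+1}.$$
At each prime of $S$, take the coordinate forms. We have $\prod_{v\in S}|b|_v=1$, and $|q|_p\le1$ for every prime $p$. By (1), the product in Theorem 2 is therefore at most $Cb^{-N}$. This is at most $\|\mathbf x\|^{-1/(2e)}$ when $\ell$ is large.

Hence there are rationals $d_1,\dots,d_s,d$, not all zero, such that
$$\sum_id_ib^{e_iN}+dq=0$$
for infinitely many of our $\ell$. We have $d\ne0$, since otherwise the nonzero polynomial $\sum_id_iX^{e_i}$ would have infinitely many roots. Substituting for $q$ in (1), we see that the real polynomial
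$$\sum_i\Big(\xi c_i+\frac{d_i}d\Big)X^{e_i}$$
tends to $0$ along an unbounded sequence. It is thus the zero polynomial, and $\xi=-d_1/(dc_1)$ is rational. ∎

We apply this criterion through a family of matrices. For $n\ge1$ and $m\ge0$, let $H_{n,m}$ have rows indexed by $(u,z)\in P_n\times\Sigma^m$, columns indexed by $y\in\Sigma^*$, and entries $a_{[uyz]}$. Ranks are taken over $\mathbb Q$. The case $m=0$ suffices for one-way machines.

**Corollary 4.** *If $\xi(\mathbf a)$ is an irrational algebraic number, then $\operatorname{rank}H_{n,m}\ge|P_n|$ for all $n\geq 1$ and $m\geq 0$. In particular, the rows of $H_{n,0}$ are linearly independent.*

*Proof.* For $u\in P_n$, define a function of $y\in\Sigma^*$ by
$$h_u(y)=\sum_{z\in\Sigma^m}b^{-[z]}a_{[uyz]}.$$
It is a rational linear combination of rows of $H_{n,m}$. If the rank were less than $|P_n|$, there would be a nontrivial integer relation $\sum_uc_uh_u=0$. Since $[yz]=k^m[y]+[z]$, we have
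$$B_\ell(u)=\sum_{y\in\Sigma^{\ell-m}}b^{-k^m[y]}\,h_u(y)\qquad(\ell\ge m).$$
So $\sum_uc_uB_\ell(u)=0$ for all $\ell\ge m$, contradicting Proposition 3. ∎

## 3 Sequences generated by nondeterministic counter machines

In this section, we show that counter machines have small rectangle covers, and that small covers of all the fibres give small rank. We then treat bounded ambiguity and the addition of a stack.

### 3.1 Counter machines and their cover numbers

A *rectangle* of a matrix is the product of a set of rows and a set of columns.

**Definition 5.** Let $K$ be a language over a finite alphabet $\Gamma$. Consider the $0/1$ matrix with rows $(u,z)\in\Gamma^n\times\Gamma^m$ and columns $y\in\Gamma^*$, whose entry is $1$ exactly when $uyz\in K$. The *cover number* $\operatorname{cov}_K(n,m)$ is the least number of all-one rectangles whose union contains every entry $1$. We write $\operatorname{cov}_K(n)$ for $\operatorname{cov}_K(n,0)$.

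We consider the following models, all nondeterministic.

- A *real-time counter machine* has finitely many states, a fixed number of integer counters, initially zero, and finitely many transitions. Each transition reads one letter, may be guarded by any condition on the counters, and adds a fixed vector to them. Any set of configurations may be declared accepting. Parikh automata [17] and labelled Petri nets without silent transitions are special cases.

- A *one-counter automaton* has one counter with values in $\mathbb N$, initially zero, and accepts by final state. A transition reads a letter or the empty word. It increments the counter, decrements it, leaves it unchanged, or tests it for zero without changing it. There is no restriction on $\varepsilon$-transitions.

- A *two-way reversal-bounded counter machine* [16] has a two-way input head and finitely many counters. The head and each counter change direction a bounded number of times. These machines accept the same languages as Parikh automata [16, 17].

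- A *one-way Turing machine in space $s(n)\geq1$* must read its whole input to accept. It uses at most $s(n)$ work cells as long as it has read at most $n$ letters.

- A *two-head counter machine* is a real-time counter machine that reads $w_1\cdots w_\ell$ from both ends. It reads $(w_1,w_\ell)$, then $(w_2,w_{\ell-1})$, and so on, ending with the middle letter if $\ell$ is odd. Without counters, these machines accept the even linear languages [5].

**Proposition 6.** *If $K$ is accepted by a machine of one of the first three kinds, then $\operatorname{cov}_K(n)=n^{O(1)}$. For a one-way Turing machine in space $s(n)$, we have $\operatorname{cov}_K(n)=2^{O(s(n))}$. For a two-head counter machine, we have $\operatorname{cov}_K(n,n)=n^{O(1)}$.*

*Proof.* Take a real-time machine with state set $Q$ and $d$ counters, whose updates have absolute value at most $c$. After $n$ letters, it is in one of at most $|Q|(2cn+1)^d$ configurations. For each such configuration $\gamma$, the set
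$$\{u\in\Gamma^n:\gamma\text{ is reachable on }u\}\times\{y:y\text{ is accepted from }\gamma\}$$
is an all-one rectangle, and these rectangles cover all the entries $1$. This applies to Parikh automata, hence to two-way reversal-bounded machines.

For a Turing machine, use the configurations reached just after the $n$-th letter is read. For a two-head machine, the first $n$ pairs read on $uyz$ depend only on $(u,z)$, and the remaining input depends only on $y$, so the same argument applies.

A one-counter automaton may reach infinitely many configurations on a single word. This case is treated in Appendix A. ∎

### 3.2 From covers to rank

A small cover of the entries $1$ does not force small rank. Small covers of both values do, by the halving argument of [4].

**Lemma 7.** *Consider matrices with finitely many rows.*

1. *Let $M$ be a $0/1$ matrix whose entries $1$ are covered by at most $r_1$ all-one rectangles, with $r_1\geq 1$, and whose entries $0$ are covered by at most $r_0$ all-zero rectangles. Then $\operatorname{rank}M\le(r_0+1)^{\lfloor\log r_1\rfloor}$.*

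2. *Let $H$ have its entries in a set of $D\ge2$ integers. Suppose that, for each of these integers, the entries equal to it are covered by at most $r$ constant rectangles, with $r\geq1$. Then $\operatorname{rank}H\le2^{(\log Dr)^2}$.*

*Proof.* We prove the first statement by induction on $r_1$. Let $Z$ be a nonempty rectangle of the cover of the zeros. It is disjoint from each all-one rectangle, so it cannot share both a row and a column with any of them. Call $Z$ *horizontal* if it shares a row with at most $r_1/2$ rectangles of the cover of the ones. Otherwise call it *vertical*; it then shares a column with at most $r_1/2$ of them.

Assign every row that meets a horizontal rectangle to one such rectangle. In the submatrix formed by the other rows, assign every column that meets a vertical rectangle to one such rectangle. This partitions $M$ into at most $r_0$ submatrices and a remainder.

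In each of these submatrices, the ones are covered by at most $\lfloor r_1/2\rfloor$ rectangles and the zeros by at most $r_0$. The remainder contains no zero, because every zero lies in a horizontal or a vertical rectangle. Its rank is therefore at most $1$.

If $r_1=1$, the submatrices are zero and $\operatorname{rank}M\le1$. Otherwise, put $L=\lfloor\log r_1\rfloor$. By induction and subadditivity of the rank,
$$\operatorname{rank}M\le r_0(r_0+1)^{L-1}+1\le(r_0+1)^L.$$

For the second statement, write $H=\sum_dd\,M_d$, where $M_d$ is the indicator matrix of the value $d$. The first statement applies to $M_d$ with $r_1=r$ and $r_0=(D-1)r$. Since $\log Dr\geq1$, we get
$$\operatorname{rank}H\le D\,(Dr)^{\log r}\le (Dr)^{\log D+\log r}=2^{(\log Dr)^2}.\qquad∎$$

### 3.3 The transcendence theorem

**Theorem 8.** *Let $\mathbf a$ be a digit sequence taking $D$ values, and suppose that $\xi(\mathbf a)$ is an irrational algebraic number. Then, for all $n\ge1$ and $m\ge0$,*
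$$\max_d\ \operatorname{cov}_{L_d}(n,m)\ \ge\ \frac{2^{\sqrt{n-1}}}{D}.$$

*Proof.* We have $D\ge2$, since a constant sequence has a rational value. Let $r\geq 1$ be the maximum in the statement. For $u\in P_n$, the word $uyz$ is the expansion of $[uyz]$. So the entries of $H_{n,m}$ equal to $d$ are covered by the restrictions of at most $r$ rectangles covering $L_d$. Corollary 4 and Lemma 7 give
$$2^{n-1}\le|P_n|\le\operatorname{rank}H_{n,m}\le2^{(\log Dr)^2}.\qquad∎$$

**Theorem 9.** *Let $\mathbf a$ be generated by one of the following classes of nondeterministic machines:*

1. *real-time counter machines, including Parikh automata and Petri nets without silent transitions;*
2. *one-counter automata;*
3. *two-way reversal-bounded counter machines;*
4. *one-way Turing machines in space $o(\sqrt n)$;*
5. *two-head counter machines.*

*Then $\xi(\mathbf a)$ is rational or transcendental.*

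*Proof.* By Proposition 6, every fibre has cover number $2^{o(\sqrt n)}$, with $m=0$ in the first four cases and $m=n$ in the last. For large $n$, this is incompatible with the bound of Theorem 8. ∎

The languages of Parikh automata and of one-counter automata are closed under reversal. In these two cases, Theorem 9 thus also holds when positions are read from the least significant digit.

### 3.4 Bounded ambiguity

For a sequence with values in $\{0,1\}$, Theorem 9 requires one machine for $L_1$ and another for $L_0$. The second is unnecessary when the first has bounded ambiguity. We use the standard rank bound for ambiguity; see [15].

**Theorem 10.** *Let $\mathbf a$ take its values in $\{0,1\}$. Suppose that $L_1$ is accepted by a real-time counter machine with at most $A$ accepting runs on each word, for some constant $A\geq1$. Then $\xi(\mathbf a)$ is rational or transcendental.*

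*Proof.* For $u\in P_n$ and $y\in\Sigma^*$, let $R(u,y)$ be the number of accepting runs on $uy$. Splitting the runs according to the configuration reached after $u$ shows that $R$ has rank at most $W=n^{O(1)}$. Its $j$-th entrywise power then has rank at most $W^j$.

The entries of $R$ lie in $\{0,\dots,A\}$, so that, entrywise,
$$H_{n,0}=1-\prod_{j=1}^A\Big(1-\frac Rj\Big).$$
The right-hand side is a polynomial in $R$ of degree $A$ with no constant term. Hence $\operatorname{rank}H_{n,0}\le AW^A$, which is less than $|P_n|$ for large $n$. We conclude by Corollary 4. ∎

An unambiguous two-way reversal-bounded counter machine is equivalent to a Parikh automaton with at most one accepting run on each word [8, Section 3.3]. Theorem 10 therefore applies to these machines as well.

### 3.5 Adding a deterministic stack

A *deterministic pushdown transducer* is a deterministic pushdown automaton over $\Sigma$ that never blocks, never empties its stack, and makes finitely many $\varepsilon$-moves after each letter. Once these moves are done, it outputs one symbol of a finite alphabet $\Gamma$, determined by its state and its top stack symbol. This output may include the letter just read.

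The transducer defines a length-preserving map $\tau:\Sigma^*\to\Gamma^*$. The *residual* $\tau_w$ is defined by $\tau(wz)=\tau(w)\tau_w(z)$. The proof in [3] produces two inputs with the same future behaviour. We need exponentially many, which the next lemma provides.

**Lemma 11.** *There are a word $x$ beginning with $1$ and two distinct words $u,v$ of equal length such that $\tau_w=\tau_x$ for every $w\in x\{u,v\}^*$.*

*Proof.* We first show that there is a finite set $\mathcal F$ of residuals such that every word has an extension whose residual is in $\mathcal F$.

Given $w$, consider all configurations that can occur from the configuration reached on $w$, including those in the middle of a sequence of $\varepsilon$-moves. Choose one of minimal stack height, and say that it occurs once $wz$ has been read. By minimality, the symbols below its top symbol are never exposed afterwards. So $\tau_{wz}$ depends only on the state and top symbol of this configuration, which leaves finitely many possibilities.

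Say that $\tau_{wz}$ is *reachable* from $\tau_w$. This relation depends only on the residuals, and it is reflexive and transitive. Among the elements of $\mathcal F$ reachable from $\tau_1$, choose one, $\rho=\tau_x$, from which the fewest elements of $\mathcal F$ are reachable. We can take $x$ beginning with $1$.

If $\rho'\in\mathcal F$ is reachable from $\rho$, then by minimality the same elements of $\mathcal F$ are reachable from $\rho'$ and from $\rho$. In particular, $\rho$ is reachable from $\rho'$.

For $i\in\{0,1\}$, we can thus extend $xi$ to a word whose residual is in $\mathcal F$, and then to a word $xy_i$ whose residual is $\rho$. The word $y_i$ begins with $i$, so $u=y_0y_1$ and $v=y_1y_0$ are distinct. They have the same length, and reading either one from $\rho$ leads back to $\rho$. ∎

**Theorem 12.** *Let $\tau$ be a deterministic pushdown transducer. Suppose that, for each value $d$ of $\mathbf a$, there is a language $K_d\subseteq\Gamma^*$ such that*
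$$a_n=d\iff\tau(\langle n\rangle)\in K_d\qquad(n\geq1),$$
*and such that $\operatorname{cov}_{K_d}(n)\le2^{o(\sqrt n)}$. Then $\xi(\mathbf a)$ is rational or transcendental. In particular, this holds if each $K_d$ is accepted by a machine of one of the kinds 1–4 of Theorem 9.*

*Proof.* We may assume that $\mathbf a$ takes $D\ge2$ values. Take $x,u,v$ from Lemma 11. The set $U_t=x\{u,v\}^t$ consists of $2^t$ words of $P_n$, where $n=|x|+t|u|$. For $w\in U_t$ and $y\in\Sigma^*$, we have
$$a_{[wy]}=d\iff\tau(w)\,\tau_x(y)\in K_d.$$
Here $\tau(w)$ has length $n$ and depends only on $w$, while $\tau_x(y)$ depends only on $y$. A rectangle for $K_d$ therefore pulls back to a constant rectangle in the submatrix of $H_{n,0}$ with rows $U_t$.

By Lemma 7, this submatrix has rank $2^{o(n)}=2^{o(t)}$. For large $t$, its $2^t$ rows are linearly dependent, and Corollary 4 concludes the proof. ∎

To recover the pushdown theorem of [3], let the transducer output the digit and let $K_d$ be the set of words ending with $d$.

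## 4 Examples

### 4.1 Two sequences without equivalent prefixes

Let $k=2$. If $\langle n\rangle=w_1\cdots w_\ell$ ends with exactly $\nu$ zeros, set $a_n=w_{\nu+1}$. The end of a position thus selects one of its own bits.

Both fibres are accepted by Parikh automata. The automaton guesses a position $i$ and the last occurrence of $1$. It counts the letters before position $i$ and the letters after the last $1$, and it checks that the two counts agree and that $w_i$ has the required value.

Any two distinct words $u,u'$ beginning with $1$ are separated by a suffix $y$, in the sense that $a_{[uy]}\ne a_{[u'y]}$:

- If they have the same length and differ at position $i$, take $y=10^{i-1}$.
- If $|u'|=|u|+\delta$ with $\delta>0$, take $y=0^\delta10^{|u'|}$. Then $a_{[uy]}=1$ and $a_{[u'y]}=0$.

A deterministic one-way machine generating $\mathbf a$, whatever its memory, therefore never reaches equivalent configurations on two different expansions. The argument of [3] cannot start. There are nevertheless linear relations: for $|y|\geq3$,
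$$a_{[100y]}+a_{[111y]}=a_{[101y]}+a_{[110y]}.$$
Indeed, if $y$ contains a $1$, the same position is selected in all four words, and otherwise all four terms are $0$.

The sequence is not eventually periodic, since its fibres are not regular. So $\xi(\mathbf a)$ is irrational, and it is transcendental for every $b\ge2$ by Theorem 9.

As a second example, let $a_n=1$ if $\langle n\rangle$ is a palindrome, and $a_n=0$ otherwise. Here the rows of $H_{n,0}$ are linearly independent, because they have disjoint nonempty supports on the columns of length $n$. However, both fibres are accepted by two-head machines without counters. The palindromes form an infinite set of density zero, so $\xi(\mathbf a)$ is irrational, and again it is transcendental. This example is the reason for allowing $m>0$ in Corollary 4.

### 4.2 Limit of the method

Let $k=3$, write $\widetilde w$ for the reversal of $w$, and consider the language
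$$L=\{\,w\,\widetilde w\,2\,x : w\in\Sigma^*,\ x\in\{0,1\}^*\,\}.$$
Both $L$ and its complement are context-free. Hence the sequence defined by $a_n=1$ if $\langle n\rangle\in L$, and $a_n=0$ otherwise, is context-free.

For $u,u'\in P_n$, the word $u\,\widetilde{u'}\,2\,0^m$ belongs to $L$ if and only if $u=u'$. It follows that $\operatorname{cov}_{L_1}(n,m)\ge|P_n|$ for all $n$ and $m$, so Theorem 8 says nothing about this sequence. The difficulty is that the first letters of a position are compared with letters that can be arbitrarily far from both of its ends.

## 5 Perspectives

The main remaining case is that of arbitrary context-free sequences. The example of Section 4.2 suggests allowing the number of terms in the relation of Proposition 3 to grow with $\ell$. The Subspace Theorem in fixed dimension does not cover such relations.

It would also be interesting to remove the ambiguity hypothesis from Theorem 10, and to know whether $\sqrt{n}$ can be replaced by a linear function of $n$ in Theorem 8. The square root comes only from Lemma 7, since Corollary 4 gives the largest possible rank when $m=0$.

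## A Proof omitted in Section 3.1

We prove Proposition 6 for a one-counter automaton with state set $Q$. The argument combines the usual description of reachable stack contents by a finite automaton [18] with the decomposition of unary languages into arithmetic progressions [10, 6].

Fix $n$ and put $S=|Q|(n+1)$. For $u=u_1\cdots u_n$ and $q\in Q$, let $C(u,q)$ be the set of counter values $h$ such that the configuration $(q,h)$ is reachable on $u$.

**Claim.** *Every $h\in C(u,q)$ belongs to a progression $a+p\mathbb N\subseteq C(u,q)$ with $0\le p\le S$ and $0\le a\le2S^2$.*

*Proof.* Define a directed graph on the $S$ vertices of $Q\times\{0,\dots,n\}$. There is an edge from $(q_1,i)$ to $(q_2,j)$ if $i\le j$ and the automaton can go from the configuration $(q_1,0)$ to $(q_2,1)$ while reading $u_{i+1}\cdots u_j$, without any zero test. A vertex $(q_1,i)$ is a *source* if the configuration $(q_1,0)$ is reachable on $u_1\cdots u_i$.

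We first check that $h\in C(u,q)$ if and only if there is a walk of length $h$ from a source to $(q,n)$. A run without zero tests remains valid when a nonnegative constant is added to its counter, so such a walk gives a run. Conversely, cut a run at the last moments when its counter equals $0,1,\dots,h$. The first piece ends at a source. The piece from level $j$ to level $j+1$ starts with an increment and then stays above $j$. It contains no zero test, and subtracting $j$ from its counter shows that it defines an edge.

If $h<S$, take $a=h$ and $p=0$. Otherwise, a walk of length $h$ contains a cycle of length $p\le S$ through some vertex $x$. Among the walks from a source to $(q,n)$ that visit $x$ and have length congruent to $h$ modulo $p$, take a shortest one. Its length $a$ is at most $h$.

At each step of this walk, record the current vertex, the current length modulo $p$, and whether $x$ has been visited. By minimality, no record occurs twice, so $a\le2Sp\le2S^2$. Inserting copies of the cycle at $x$ gives $a+p\mathbb N\subseteq C(u,q)$, and this progression contains $h$. ∎

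For $q\in Q$, $0\le p\le S$ and $0\le a\le2S^2$, consider the rectangle
$$\{u : a+p\mathbb N\subseteq C(u,q)\}\ \times\ \{y : y\text{ is accepted from }(q,h)\text{ for some }h\in a+p\mathbb N\}.$$
For each pair $(u,y)$ in it, the word $uy$ is accepted. By the claim, every accepted word $uy$ with $|u|=n$ lies in one of these rectangles. There are $|Q|(S+1)(2S^2+1)=O(n^3)$ of them, which completes the proof of Proposition 6. ∎
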